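\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmP}{Theorem \cite[Theorem A]{P1}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathbb{SW}}
\newcommand{\US}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Cyc}{Cyc}
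\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title{The Optimal Stable Range for Embedded Thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an $r$--connected map from a finite complex of dimension $k\le n-3$ to a Poincar\'e Duality space of dimension $n$. We show that the stabilization map on the space of embedded thickenings of $f$ is $(n-2(k-r)-2)$--connected. This improves a theorem of Peter, and examples show that neither the bound nor the codimension hypothesis can be improved further. We also describe the homotopy fiber of the stabilization map in a metastable range, by means of a sequence of EHP type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \textit{embedded thickening} of a map $f\colon K\to X$, from a finite complex to a Poincar\'e Duality space of dimension $n$, is a splitting $X\simeq K\cup_A C$ into two Poincar\'e pairs with common boundary $A$. It is the homotopy--theoretic model of a regular neighborhood and its complement. Suspending $K$ while keeping $C$ fixed gives an embedded thickening one dimension higher. In what range can this operation be undone?

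Suppose that $\dim K\le k\le n-3$ and that $f$ is $r$--connected. Connolly and Williams \cite{CW} used surgery to study manifold thickenings of a simply connected complex in $S^n$. Apart from some low dimensions, they showed that suspension is onto on concordance classes for $n\ge 2(k-r)+2$, and one--to--one for $n\ge 2(k-r)+3$. (Their $r$ is the connectivity of $K$, which is one less than ours.) For an arbitrary Poincar\'e pair $(X,\partial X)$, Peter defined a space of relative embedded thickenings of a map $f\colon (K,L)\to(X,\partial X)$ and a \textit{stabilization map}
\[
\sigma\colon \E_f(K,X\ \mathit{rel}\ L)\to \E_{\US_Xf}(\US_XK,X\times D^1\ \mathit{rel}\ \US_XL),
\]
where $\US_X$ is unreduced fiberwise suspension. His main result is the following.

\begin{thmP}
If $\dim(K,L)\le k\le n-3$ and $f$ is $r$--connected with $r\ge1$, then $\sigma$ is $(n-2(k-r)-3)$--connected.
\end{thmP}

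For the sphere, this falls one dimension short of the range of Connolly and Williams. In this paper we find the exact range in general, and we describe what happens beyond it.

\subsection*{Main Results}
Throughout, $(X,\partial X)$ is a Poincar\'e pair of dimension $n$ with orientation system $\LL$, and $(K,L)$ is a pair of homotopy finite spaces with $\dim(K,L)\le k\le n-3$. The map $f\colon K\to X$ is $r$--connected, where $r\ge 0$, and an embedded thickening of $L\to\partial X$ is fixed. We put
\[
c=n-k-1\ge2,\qquad m=n-2(k-r)-2=2(r+c)-n.
\]
Primes denote stabilized data, so that $f'=\US_Xf$, and we abbreviate the stabilization map to $\sigma\colon\E_f\to\E_{f'}$.

\begin{thmA}[Stabilization]
The map $\sigma$ is $(n-2(k-r)-2)$--connected. This is best possible in the following sense.
\begin{itemize}
\item[(i)] Let $0\le k\le n-3$ and $0\le r\le n-2$. If $m\ge0$, or if $m=-1$ and $r\ge1$, there is an $f$ for which $\sigma$ is not $(m+1)$--connected.
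\item[(ii)] If $k=n-2$ is allowed, then $\sigma$ can fail to be $0$--connected even when $K\to X$ is a homotopy equivalence.
\end{itemize}
\end{thmA}

We deduce the estimate from a classification theorem. In Section \ref{sec:class} we define a space $\SW_f$, whose points are spaces $C$ over $X$ equipped with a stable fiberwise Spanier--Whitehead duality between $K$ and $C$. Forgetting the gluing space gives a map $\theta\colon\E_f\to\SW_f$.

\begin{thmB}[Classification]
The map $\theta$ is $m$--connected. There is an equivalence $\SW_f\simeq\SW_{f'}$ under which $\theta'\circ\sigma\simeq\theta$.
\end{thmB}

The next result identifies the homotopy fibers of $\theta$ and $\sigma$ in a range. Note that $m+c-1=2n-3k+2r-4$.

\begin{thmC}[EHP Sequence]
There are $(m+1)$--connective spectra $\Theta_f$ and $\Lambda_f$, and $(2n-3k+2r-4)$--cartesian squares
\[
\xymatrix{
\E_f\ar[r]^-{\theta}\ar[d]&\SW_f\ar[d]&&\E_f\ar[r]^-{\sigma}\ar[d]&\E_{f'}\ar[d]\\
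\ast\ar[r]_-0&\Omega^\infty\Theta_f&&\ast\ar[r]_-0&\Omega^\infty\Lambda_f .}
\]
If $r\ge2$ and $X$ is connected with fundamental group $\pi$, then
\[
\pi_{m+1}\Lambda_f\cong H_0(\pi;\Pi\otimes\Pi\otimes\LL),\qquad\text{where }\ \Pi=\pi_{r+1}(X,K)\otimes H^k(K,L;\Z[\pi]).
\]
\end{thmC}

Formulas for the two spectra are given in \eqref{eq:spectra}. In particular, when $2n\ge 3k-2r+4$, an embedded thickening of $f'$ is concordant to a stabilization if and only if its class in $\pi_0\Lambda_f$ vanishes.

Finally, we recover the full range of Connolly and Williams in the Poincar\'e category. This improves \cite[Theorem B]{P1}. Write $\US$ for ordinary unreduced suspension.

\begin{thmD}
Let $X=S^n$, $L=\emptyset$ and $r\ge1$. The suspension map
\[
\pi_0\E_f(K,S^n)\to\pi_0\E_{\US f}(\US K,S^{n+1})
\]
is surjective for $n\ge2(k-r)+2$ and bijective for $n\ge 2(k-r)+3$.
\end{thmD}

\begin{rmks}
(1) Classification by complements and dualities originates in \cite{CW}. The variant with stable duality maps is due to Klein \cite[\S2]{K3}, who also announced there a Poincar\'e version of the Connolly--Williams classification for the sphere and deferred its proof. A classification map for general $X$ is announced in \cite[Remarks 1.1]{P1}, as an application of the stabilization theorem. According to \cite{KP}, Peter's thesis \cite{P2} carries out such a program; we know the thesis only through these descriptions. We argue in the opposite direction and do not use the theorems of \cite{P1}.

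(2) The spectrum $W$ below is a twisted form of Klein's dualizing spectrum \cite{K5}. The method of desuspending by splitting a counit, with a quadratic obstruction, comes from \cite{K4}. Fiberwise and relative Hopf invariants are applied in \cite{KP} and \cite{K6} to the related problem of compressing an embedding, in which $K$ is fixed and the complement is desuspended. The step responsible for the optimal bound is Proposition \ref{prop:key}. There Poincar\'e duality cancels the choice of a section against the obstruction to lifting the fundamental class, and only a quadratic term survives.

(3) All of our results concern the Poincar\'e category. Beyond the range of Theorem C we obtain a convergent tower for the fibers of $\theta$ (Section \ref{sec:boundary}), but no closed formula.
\end{rmks}

\subsection*{Notation and Conventions}
We work in the $\infty$--categories of spaces and spectra, so all limits, colimits and fibers are homotopy invariant. A \textit{pair} $(Y,Y_0)$ is a map $Y_0\to Y$. A space is $(-1)$--connected if it is nonempty, and being $j$--connected is no condition for $j\le-2$. A map is $j$--connected if its fibers are $(j-1)$--connected. A square is $j$--cartesian if the map from its initial vertex to the pullback is $j$--connected. A spectrum $E$ is $j$--\textit{connective} if $\pi_iE=0$ for $i<j$. We write $\otimes$ for the smash product, and $D_2E=(E\otimes E)_{h\Sigma_2}$.

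For $x\in\Omega^\infty E$, let $\Null(x)$ be the space of paths from $x$ to $0$. If $E$ is $j$--connective, then $\Null(x)$ is $(j-2)$--connected. More generally, if $g\colon E\to E_1$ has $j$--connective fiber, then the fibers of $\Null(x)\to\Null(gx)$ are $(j-2)$--connected, since each is the space of nullhomotopies of a point of $\Omega^\infty\fib(g)$. We use these two facts without comment.

\subsection*{Fiberwise Spectra}
A spectrum over $Y$ is a functor $M$ from $Y$ to spectra. Its colimit is $H(Y;M)$ and its limit is $\Gamma(Y;M)$. If $M$ is fiberwise $j$--connective, then $H(Y;M)$ is $j$--connective, with $\pi_j=H_0(Y;\pi_jM)$. Pullback $g^*$ has a left adjoint $g_!$, which satisfies base change and the projection formula \cite{MS}. We often omit pullbacks from the notation.

For a pair $(Y,Y_0)$, let $T(Y,Y_0)$ be the spectrum over $Y$ whose fiber at $y$ is the cofiber of $\Sigma^\infty_+(Y_0)_y\to \mathbb S$. Here $(Y_0)_y$ is the homotopy fiber and $\mathbb S$ is the sphere spectrum. Then
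\[
H(Y,Y_0;M)=H(Y;T(Y,Y_0)\otimes M),\qquad \Gamma(Y,Y_0;M)=\hom(T(Y,Y_0),M).
\]
Applying a point of $\Omega^\infty\Gamma(Y,Y_0;E)$ to the first factor defines the \textit{cap product} $H(Y,Y_0;M)\to H(Y;E\otimes M)$. If $Y_0\to Y$ is $j$--connected, then $T(Y,Y_0)$ is $(j+1)$--connective. The converse holds when the fibers are simply connected.

A spectrum over $Y$ is \textit{finite} if it is built from finitely many cells $y_!\Sigma^j\mathbb S$. We use Costenoble--Waner duality \cite[Chapter 18]{MS}: for finite $F$ there are a finite $F^\vee$ and a class in $\Omega^\infty H(Y;F\otimes F^\vee)$ which induces equivalences
\begin{equation}\label{eq:CW}
\hom(F,M)\simeq H(Y;M\otimes F^\vee),\qquad \hom(F^\vee,M)\simeq H(Y;F\otimes M)
\end{equation}
for all $M$. (This is clear for a cell, and follows in general by induction.) A class in $\Omega^\infty H(Y;F\otimes M)$ is thus a map $F^\vee\to M$, and we call it a \textit{duality} if this map is an equivalence. When $M$ is bounded below, a class is a duality if and only if its cap products are isomorphisms for all local systems of abelian groups. To see this, test the lowest homotopy group of the cofiber against the local systems $\Z[\pi_1(Y,y)]$.

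\subsection*{Embedded Thickenings}
We follow \cite{K1,K2,P1}. Poincar\'e pairs (\textit{PD pairs}) are homotopy finite and satisfy duality for all local systems. The Spivak fibration \cite{S} provides a spectrum $\xi$ over $X$ with fibers $\Sigma^{-n}\mathbb S$, and a lift $[X]\in\Omega^\infty H(X,\partial X;\xi)$ of the fundamental class. The fixed boundary thickening is a splitting $\partial X\simeq L\cup_{A_L}C_L$ into PD pairs $(L,A_L)$ and $(C_L,A_L)$ of dimension $n-1$.

\begin{dfn}\label{dfn:thick}
An \textit{embedded thickening} $(A,C)$ of $f$ is a square of pairs of homotopy finite spaces
\[
\xymatrix{(A,A_L)\ar[r]\ar[d]&(C,C_L)\ar[d]\\ (K,L)\ar[r]_-f&(X,\partial X)}
\]
extending the boundary thickening, such that
\begin{itemize}
\item[(i)] $K\cup_AC\to X$ is an equivalence;
\item[(ii)] the images of $[X]$ make $(K,L\cup_{A_L}A)$ and $(C,C_L\cup_{A_L}A)$ into PD pairs;
\item[(iii)] $A\to K$ is $(n-k-1)$--connected.
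\end{itemize}
\end{dfn}

The space $\E_f$ is the classifying space of the category of these diagrams and of the weak equivalences fixing $f$ and the boundary thickening. By \cite{DK}, it is the $\infty$--groupoid of such diagrams.

Write $\US_YZ=Y\cup_ZY$. The stabilized data are $(K',L')=(\US_XK,\US_XL)$ and $X'=X\times D^1\simeq X$, with boundary thickening $(\US_{C_L}A_L,C_L)$. The stabilization map is
\[
\sigma(A,C)=(\US_CA,C).
\]
We take $\xi'=\Sigma^{-1}\xi$ and $[X']=[X]\times[D^1]$, and we let $j\colon K\to K'$ be the inclusion of the equator. Stabilization raises each of $n,k,r,m$ by one and leaves $c$ unchanged.

\subsection*{Outline}
Section \ref{sec:class} constructs $\theta$ and identifies its fibers with spaces of Poincar\'e boundaries for $K$ lying over a given approximate boundary. Section \ref{sec:sections} shows how a section of an auxiliary fibration improves an approximate boundary. In Section \ref{sec:boundary} we iterate this construction to prove the main technical result, the Boundary Theorem. The theorems above are deduced in Section \ref{sec:proofs}, except for the examples in Theorem A, which occupy Section \ref{sec:examples}.

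\section{The Classification Map}\label{sec:class}

Let $\mathscr P$ be the $\infty$--category of spectra $M$ over varying spaces $Y$ over $X$. A morphism consists of a map $g\colon Y_1\to Y$ over $X$ and a map $g_!M_1\to M$. Put
\[
\br M=H(Y;M\otimes\xi).
\]
If $M$ is $i$--connective, then $\br M$ is $(i-n)$--connective. The functors $\br-\colon\mathscr P\to\mathrm{Spectra}$ and $(Y,Y_0)\mapsto T(Y,Y_0)\in\mathscr P$ preserve pushouts. For a space $C$ over $X$ we write $T_C=T(X,C)$.

Let $U=T(L,A_L)$. There is a cofiber sequence $\br U\to\br{T_{C_L}}\to H(X,\partial X;\xi)$. The boundary $z\in\Omega^\infty\Sigma\br U$ of $[X]$ lifts the fundamental class of $(L,A_L)$.

\begin{dfn}
Let $U\to M$ be a morphism of $\mathscr P$, covering $L\to Y$. A \textit{cycle} on $M$ is a nullhomotopy of the image of $z$ in $\Omega^\infty\Sigma\br M$. The space of cycles is denoted by $\Cyc(M)$.
\end{dfn}

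Equivalently, a cycle $s$ is a class $[s]\in\Omega^\infty H(Y,L;M\otimes\xi)$ whose boundary is identified with the image of $z$. For a morphism $M_1\to M$ under $U$, the lifts of $s$ to $\Cyc(M_1)$ are the nullhomotopies of a point of $\Omega^\infty\cof(\br{M_1}\to\br M)$.

\begin{lem}\label{lem:W}
There is a finite spectrum $W$ over $K$ and under $U$, with a cycle $\omega$, such that:
\begin{itemize}
\item[(a)] for $M$ over $K$ and under $U$, pushing forward $\omega$ identifies the space of maps $W\to M$ under $U$ with $\Cyc(M)$;
\item[(b)] cap product with $[\omega]$ is an equivalence $\Gamma(K,L;E)\to\br{E\otimes W}$ for all $E$;
\item[(c)] $W$ is $(c+1)$--connective, and $\pi_{c+1}W_x\cong H^k(K,L;\Z[\pi_1(K,x)])\otimes\LL_x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W=(T(K,L)\otimes\xi)^\vee$, so that $\hom(W,M)\simeq H(K,L;M\otimes\xi)$. Since $(L,A_L)$ is a PD pair, $z$ is a duality over $L$, and so it induces $\hom(U,M|_L)\simeq\Sigma H(L;M\otimes\xi)$. The boundary map $H(K,L;M\otimes\xi)\to\Sigma H(L;M\otimes\xi)$ is therefore represented by a morphism $U\to W$. Taking fibers gives (a), with $\omega$ corresponding to the identity of $W$. The class $[\omega]$ is then the duality class, and (b) is \eqref{eq:CW}. Taking $E=x_!\mathbb S$ in (b) gives $W_x\otimes\xi_x\simeq\Gamma(K,L;x_!\mathbb S)$. Since $\dim(K,L)\le k$, this proves (c).
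\end{proof}

From now on we regard a cycle on a spectrum $M$ over $K$ as a map $W\to M$ under $U$.

Given a factorization $C_L\to C\to X$, the class $[X]$ defines a cycle on $T_C$. For a factorization $U\to M\to T_C$ in $\mathscr P$, let $\Lift(M)$ be the fiber of $\Cyc(M)\to\Cyc(T_C)$ over this cycle. Equivalently, $\Lift(M)$ is the space of nullhomotopies of the image of $[X]$ under
\begin{equation}\label{eq:lift}
H(X,\partial X;\xi)=\cof(\br U\to\br{T_{C_L}})\longrightarrow\cof(\br M\to\br{T_C}).
\end{equation}
Put $P=K\times_XC$, so that $T(K,P)=f^*T_C$.

\begin{dfn}
A point of $\SW_f$ is a factorization $C_L\to C\to X$ with $C\to X$ $2$--connected, together with a point $\alpha\in\Lift(T(K,P))$ such that the adjoint $f_!W\to T_C$ of the cycle $\alpha\colon W\to f^*T_C$ is an equivalence.
\end{dfn}

By excision, $\alpha$ is a lift of $[X]$ to $H(K*_XC,\partial X;\xi)$, where $K*_XC=K\cup_PC$ is the fiberwise join. The condition on $\alpha$ is Alexander duality, $H^*(K,L)\cong H_{n-*}(X,C)$, for all local systems on $X$. (Here and below, the twist by $\LL$ is understood.)

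Let $(A,C)$ be an embedded thickening. Then $C\to X$ is $2$--connected and $f_!T(K,A)\simeq T_C$, so $\Lift(T(K,A))$ is contractible. By \ref{dfn:thick}(ii), duality for $(L,A_L)$ and the five lemma, the resulting cycle induces $H^*(K,L)\cong H_{n-*}(K,A)$. It is therefore an equivalence $W\to T(K,A)$. Pushing it forward along $A\to P$ defines the \textit{classification map} $\theta\colon\E_f\to\SW_f$.

\begin{dfn}
An \textit{approximate boundary} is a factorization $A_L\to B\to K$, with $B\to K$ $c$--connected, together with a cycle $\phi\colon W\to T(K,B)$. Its \textit{defect} is the spectrum $Q=\fib(\phi)$ over $K$, and it is \textit{exact} if $Q=0$. A morphism is a map under $A_L$ and over $K$, together with an identification of cycles. Let $\F(B)$ be the space of exact approximate boundaries equipped with a morphism to $(B,\phi)$.
\end{dfn}

The defect is always $c$--connective. Since the fibers over $K$ are simply connected, a morphism between exact objects is an equivalence. So $\F(B)$ is contractible when $B$ is exact.

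\begin{lem}\label{lem:fiber}
Let $(C,\alpha)\in\SW_f$. Then $(P,\alpha)$ is an approximate boundary. Its defect is
\[
Q_f=\fib(W\to f^*f_!W),
\]
which is $(r+c)$--connective. The fiber of $\theta$ over $(C,\alpha)$ is $\F(P)$.
\end{lem}

\begin{proof}
The map $C\to X$ is $2$--connected and $T_C\simeq f_!W$ is $(c+1)$--connective. Hence $C\to X$ and $P\to K$ are $c$--connected. The equivalence $T_C\simeq f_!W$ identifies $\alpha$ with the unit $W\to f^*f_!W$. If $F_x$ is the fiber of $f$ through $x\in K$, base change gives
\begin{equation}\label{eq:Q}
(\Sigma Q_f)_x\simeq H(F_x,x;W).
\end{equation}
The pair $(F_x,x)$ can be built from cells of dimension at least $r$, so $Q_f$ is $(r+c)$--connective.

A point of the fiber of $\theta$ is a factorization $A_L\to A\to P$ for which $(A,C)$ is an embedded thickening, together with a cycle $s$ on $T(K,A)$ lifting $\alpha$. We have seen that $(A,s)$ is then exact. It remains to show that every $(A,s)\in\F(P)$ satisfies Definition \ref{dfn:thick}.

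Condition (iii) holds by definition. Since $f_!T(K,A)\simeq f_!W\simeq T_C$, the map $K\cup_AC\to X$ is a homology isomorphism for all local systems on $X$. The maps from $C$ to these two spaces are $2$--connected, and (i) follows. The spaces $A$ and $C$ have the fundamental groupoids of $K$ and $X$. Their equivariant chain complexes are equivalent to finite free complexes because $W$ is finite. So they are homotopy finite by Wall's criterion \cite{W}.

Since $[s]$ is a duality, \eqref{eq:CW} gives both $H^*(K,L)\cong H_{n-*}(K,A)$ and $H^*(K,A)\cong H_{n-*}(K,L)$. Apply the five lemma to the cohomology sequences of $(K,L)$, $(K,A)$ and $(X,C)$ in turn. This gives
\begin{gather*}
H^*(K)\cong H_{n-*}(K,L\cup_{A_L}A),\qquad H^*(A)\cong H_{n-1-*}(A,A_L),\\
H^*(C)\cong H_{n-*}(C,C_L\cup_{A_L}A).
\end{gather*}
The first isomorphism uses duality for $(L,A_L)$, the second uses the first, and the third uses (i) and duality for $(X,\partial X)$. They hold for all local systems, since those on $A$ and $C$ come from $K$ and $X$. Thus $(A,A_L)$ is a PD pair, and $L\cup_{A_L}A$ and $C_L\cup_{A_L}A$ are PD spaces by gluing. This proves (ii).
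\end{proof}

We now compare these constructions with their stabilizations. For $U\to M\to T_C$ in $\mathscr P$, put $\US M=T_C\cup_MT_C$. This object lies under $U'=T_{C_L}\cup_UT_{C_L}$ and over $T_C$.

\begin{lem}\label{lem:susp}
There is an equivalence $\Lift(M)\simeq\Lift'(\US M)$, written $s\mapsto s'$, which is natural in $M$ and $C$. There is also an equivalence $W'\simeq j_!W$ such that, for $M$ over $K$, the cycle $s'$ is the composite $j_!W\xrightarrow{j_!s}j_!M\to\US M$.
\end{lem}

\begin{proof}
There is an equivalence
\[
\cof(\br{\US M}\to\br{T_C})\simeq\Sigma\cof(\br M\to\br{T_C}),
\]
natural in the arrow $M\to T_C$. For the arrow $U\to T_{C_L}$ it is the suspension isomorphism relating $[X]$ to $[X']$. Since $\xi'=\Sigma^{-1}\xi$, the first assertion follows from \eqref{eq:lift}.

Excision gives $T(K',L')\simeq\Sigma j_!T(K,L)$. Hence $H(K',L';E\otimes\xi')\simeq H(K,L;j^*E\otimes\xi)$ for all $E$, which is to say that $W'\simeq j_!W$. By construction, $s'$ is $s\times[D^1]$ completed over the two copies of $X$ in $K'$. These copies lie in $L'$, so they contribute nothing to $H(K',L';\US M\otimes\xi')$. Thus $[s']$ corresponds to the image of $[s]$ under $M\to j^*\US M$, as asserted.
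\end{proof}

\begin{prop}\label{prop:SW}
The assignment $(C,\alpha)\mapsto(C,\alpha')$ is an equivalence $\SW_f\to\SW_{f'}$ under which $\theta'\sigma\simeq\theta$. Naturally in $(C,\alpha)$, we have $W'\simeq\US W$ under $U'$, and the defect of $(P',\alpha')$ is $\Sigma j_!Q_f$.
\end{prop}

\begin{proof}
Pullback preserves pushouts, so $P'=K'\times_XC=\US_CP$ and $T(K',P')=\US T(K,P)$. By Lemma \ref{lem:susp}, the points $\alpha$ correspond to the points $\alpha'$, and the maps $f_!W\to T_C$ and $f'_!W'\to T_C$ agree. This gives the equivalence. Naturality for $T(K,A)\to T(K,P)$ gives $\theta'\sigma\simeq\theta$.

Since $\omega$ lifts $\alpha$, it defines a point of $\Lift(W)$. Its stabilization is a map $W'\to\US W$ under $U'$, which Lemma \ref{lem:susp} identifies with $j_!W\to\US W$. This is an equivalence because $f_!W\simeq T_C$. The defect of $\alpha'$ is then the fiber of $\US W\to\US T(K,P)$, which is the pushout of $0\leftarrow j_!Q_f\to0$.
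\end{proof}

\section{Section Data for Approximate Boundaries}\label{sec:sections}

Fix an approximate boundary $(B,\phi)$ whose defect $Q$ is $q$--connective, with $q\ge c$. The map $T(K,B)\to\Sigma Q$ to the cofiber of $\phi$ is a point of $\Omega^\infty\Gamma(K,B;\Sigma Q)$. In other words, it is a section $e$ of $\Sigma Q$ together with a nullhomotopy over $B$. Let
\[
p\colon V\to K
\]
be the fibration with fibers $V_x=\Null(e(x))$. Each fiber is equivalent to $\Omega^\infty Q_x$, but $p$ need not have a section. The section $p^*e$ has a tautological nullhomotopy $\tau$, and the nullhomotopy of $e$ over $B$ is a map $B\to V$ over $K$.

\begin{lem}\label{lem:univ}
For a map of pairs $(Y,Y_0)\to(K,B)$, the space of lifts to $(V,B)$ is naturally equivalent to the space of lifts of $T(Y,Y_0)\to T(K,B)$ along $\phi$.
\end{lem}

\begin{proof}
Both are the space of nullhomotopies of the pullback of $e$ to $\Omega^\infty\Gamma(Y,Y_0;\Sigma Q)$.
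\end{proof}

The morphism $U\to W$ thus determines a lift $\ell\colon(L,A_L)\to(V,B)$. Put $W^\sharp=p_!T(V,B)$. The identity of $(V,B)$ determines a map under $U$,
\[
\kappa\colon W^\sharp\to W,
\]
and by naturality the equivalence of Lemma \ref{lem:univ} is given by composing with $\kappa$. Compare the cofiber sequences $W^\sharp\to T(K,B)\to T(K,V)$ and $W\to T(K,B)\to\Sigma Q$. They show that the cofiber of $\kappa$ is
\[
G=\fib\big(\tau\colon T(K,V)\to\Sigma Q\big).
\]

\begin{lem}\label{lem:G}
The spectrum $G$ is $(2q+1)$--connective. There is a map $G\to\Sigma D_2Q$, natural in $(Q,e)$, whose fiber is $(3q+1)$--connective. The map $B\to V$ is $c$--connected.
\end{lem}

\begin{proof}
Fiberwise, $G$ is a functor on the $\infty$--category $\mathscr C$ of spectra $\Sigma Q$ equipped with a map $e\colon\mathbb S\to\Sigma Q$. A pointed object of $\mathscr C$ is one equipped with a nullhomotopy of $e$. On pointed objects, $G$ is the suspension of the fiber of the counit $\Sigma^\infty\Omega^\infty Q\to Q$.

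We use two standard facts from Goodwillie calculus. First, the Taylor tower of $\Sigma^\infty\Omega^\infty$ has layers $(Q^{\otimes i})_{h\Sigma_i}$ and converges on $1$--connective spectra \cite{AK}. Second, for an $\infty$--category with finite colimits and a terminal object, restriction to pointed objects commutes with Taylor approximation and is an equivalence on homogeneous functors to spectra (\cite[\S4]{G}, \cite[\S\S6.1.1--6.1.2]{L}). Hence $P_1G=0$ and $P_2G\simeq\Sigma D_2Q$ on all of $\mathscr C$, and we use the map $G\to P_2G$. The two estimates can be checked after choosing a nullhomotopy of $e(x)$, and then they follow from the first fact.

It follows that $W^\sharp$ is $(c+1)$--connective. Since $B_x$ and $V_x$ are simply connected, the relative Hurewicz theorem shows that $B_x\to V_x$ is $c$--connected.
\end{proof}

Let $\N(B)$ be the space of cycles on $W^\sharp$ lifting $\omega$, that is, the space of sections of $\kappa$ under $U$. Then
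\begin{equation}\label{eq:N}
\N(B)=\Null(\tilde h)\quad\text{for a point }\tilde h\in\Omega^\infty\br G .
\end{equation}
By Lemma \ref{lem:G}, $\N(B)$ is $(2q-n-1)$--connected.

\begin{dfn}
A \textit{refinement} of $B$ consists of a section $v$ of $p$ extending $\ell\colon L\to V$, and a cycle $\phi_1$ on $T(K,B_1)$ which lifts $\omega$ along $T(K,B_1)\to W^\sharp\to W$. Here $B_1=K\times_VB$ is the pullback of $B$ along $v$. Let $\R(B)$ be the space of refinements.
\end{dfn}

\begin{lem}\label{lem:improve}
For any refinement, $(B_1,\phi_1)$ is an approximate boundary over $(B,\phi)$. Its defect is $(q+c-1)$--connective, and $B_1\to B$ is $(q-1)$--connected.
\end{lem}

\begin{proof}
The maps $B_1\to K$ and $B_1\to B$ are pullbacks of the $c$--connected map $B\to V$ and of the $(q-1)$--connected map $v$. We have $T(K,B_1)=v^*T(V,B)$. So the cofiber of $T(K,B_1)\to W^\sharp$ is $p_!(T(V,K)\otimes T(V,B))$, which is $(q+c+1)$--connective. Since $q\ge c$, the same is true of $G$, and hence of the cofiber of $T(K,B_1)\to W$. As $\phi_1$ is a section of this last map, $\fib(\phi_1)$ is the double desuspension of that cofiber.
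\end{proof}

\begin{lem}\label{lem:fibration}
There is a map $\F(B)\to\R(B)$ whose fiber over $(v,\phi_1)$ is $\F(B_1)$, included by composing with $B_1\to B$.
\end{lem}

\begin{proof}
We show that the space of refinements equipped with a point of $\F(B_1)$ is equivalent to $\F(B)$. The cycle $\phi_1$ is determined by the cycle $s$ on the exact object $A$. So a point of this space consists of
\begin{itemize}
\item an exact object $(A,s)$ and a map $A\to B$, under $A_L$ and over $K$;
\item a lift of $(K,A)\to(K,B)$ to $(V,B)$ which extends $\ell$;
\item a path from the image of $s$ in $\Cyc(W)$ to $\omega$.
\end{itemize}
By Lemma \ref{lem:univ}, the second item is a map $\psi\colon T(K,A)\to W$ together with a homotopy from $\phi\psi$ to the given map $T(K,A)\to T(K,B)$, all under $U$. The third item is a homotopy $\psi s\simeq\mathrm{id}$ under $U$. Since $s$ is an equivalence, $\psi$ and this last homotopy together form a contractible choice. What remains is a homotopy identifying the image of $s$ with $\phi$. This is exactly a point of $\F(B)$.
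\end{proof}

The definition of a refinement asks for two things, a section and a lift of a cycle. The next result shows that in a range each accounts for the other.

\begin{prop}\label{prop:key}
The fibers of the forgetful map $\R(B)\to\N(B)$ are $(2q-n+c-2)$--connected.
\end{prop}

\begin{proof}
Fix $s\in\N(B)$ and let $\Phi$ be the fiber over $s$. Write $M=T(V,B)$. A cycle on $W^\sharp$ is the same as a cycle on $M$, so we have a class $[s]\in\Omega^\infty H(V,L;M\otimes\xi)$. For a section $v$ extending $\ell$, let $o(v)$ be the image of $[s]$ in $\Omega^\infty H(V,K;M\otimes\xi)$, where $K$ maps to $V$ by $v$. Lifts of $s$ to $T(K,B_1)=v^*M$ are nullhomotopies of $o(v)$. Thus $\Phi$ is the space of pairs consisting of a section $v$ and a point of $\Null(o(v))$.

The trivialization $\ell$ lets us regard $e$ as a point of $\Omega^\infty\Gamma(K,L;\Sigma Q)$, and then the sections $v$ are its nullhomotopies. The two nullhomotopies $\tau$ and $p^*v$ of $p^*e$ agree along $v$. Their difference is a class
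\[
\delta_v=\tau-p^*v\in\Omega^\infty\Gamma(V,K;p^*Q),\qquad\text{that is,}\qquad\delta_v\colon T(V,K)\to p^*Q .
\]
Over the point $v(x)$, this map is, up to sign, the suspension of the counit $\Sigma^\infty\Omega^\infty\Sigma^{-1}Q_x\to\Sigma^{-1}Q_x$. Since $V_x$ is connected and $q\ge2$, the fiber of $\delta_v$ is $(2q-1)$--connective everywhere. As $M$ is $(c+1)$--connective, the cap product
\[
\delta_v\cap-\colon H(V,K;M\otimes\xi)\to H(V;p^*Q\otimes M\otimes\xi)=\br{Q\otimes W^\sharp}
\]
has $(2q+c-n)$--connective fiber. Let $\bar\Phi$ be the space of pairs consisting of a section $v$ and a point of $\Null(\delta_v\cap o(v))$. We conclude that the fibers of $\Phi\to\bar\Phi$ are $(2q+c-n-2)$--connected.

\begin{clm}
The space $\bar\Phi$ is $(3q-n-2)$--connected.
\end{clm}

Since $q\ge c$, the claim implies the proposition. To prove it, consider
\[
\Gamma(K,L;\Sigma Q)\xrightarrow{\ p^*\ }\Gamma(V,L;p^*\Sigma Q)\xrightarrow{\ \lambda\ }\br{\Sigma Q\otimes W^\sharp},
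\]
where $\lambda$ is cap product with $[s]$. The point $e$ and the nullhomotopy $\lambda(\tau)$ of $\lambda p^*e$ define a point $y\in\Omega^\infty\fib(\lambda p^*)$. A nullhomotopy of $y$ consists of a nullhomotopy $v$ of $e$ and a homotopy between $\lambda(p^*v)$ and $\lambda(\tau)$. The latter is a nullhomotopy of $\lambda(\tau-p^*v)=\delta_v\cap o(v)$. Therefore $\bar\Phi\simeq\Null(y)$.

By naturality of cap products, $\lambda p^*$ is the composite
\[
\Gamma(K,L;\Sigma Q)\xrightarrow{\ \cap[\omega]\ }\br{\Sigma Q\otimes W}\xrightarrow{\ 1\otimes s\ }\br{\Sigma Q\otimes W^\sharp}.
\]
The first map is an equivalence by Lemma \ref{lem:W}(b). Since $s$ is a section of $\kappa$, its fiber is $\Sigma^{-2}G$, which is $(2q-1)$--connective. So $\fib(\lambda p^*)$ is $(3q-n)$--connective, and the claim follows.
\end{proof}

\section{The Boundary Theorem}\label{sec:boundary}

\begin{thm}[Boundary Theorem]\label{thm:boundary}
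Let $(B,\phi)$ be an approximate boundary with $q$--connective defect $Q$, where $q\ge c$. There are a point $h\in\Omega^\infty\Sigma\br{D_2Q}$ and a $(2q-n+c-1)$--connected map
\[
\F(B)\to\Null(h),
\]
both natural in $(B,\phi)$. In particular, $\F(B)$ is $(2q-n-1)$--connected.
\end{thm}

\begin{proof}
Let $\R_i$ be the space of strings $B_i\to\dots\to B_1\to B$ of $i$ successive refinements, so that $\R_1=\R(B)$. By Lemma \ref{lem:improve}, the defect of $B_i$ is $q_i$--connective, where $q_i=q+i(c-1)$. Iterating Lemma \ref{lem:fibration} gives compatible maps $\F(B)\to\R_i$ with fibers $\F(B_i)$.

\begin{clm}
The map $\F(B)\to\lim_i\R_i$ is an equivalence.
\end{clm}

The fiber over an infinite string is $\lim_i\F(B_i)$. Put $B_\infty=\lim_iB_i$. The map $B_{i+1}\to B_i$ is $(q_i-1)$--connected, and $q_i\to\infty$ because $c\ge2$. It follows that $B_\infty\to K$ is $c$--connected and that $T(K,B_\infty)\simeq\lim_iT(K,B_i)$. By Lemma \ref{lem:W}(a) the cycles $\phi_i$ define a cycle on $T(K,B_\infty)$, which makes $B_\infty$ the limit of the $B_i$ among approximate boundaries. Its defect is the limit of the defects of the $B_i$, which is zero. So $\lim_i\F(B_i)\simeq\F(B_\infty)$ is contractible. This proves the claim.

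By \eqref{eq:N} and Proposition \ref{prop:key}, the fiber $\R(B_i)$ of $\R_{i+1}\to\R_i$ is $(2q_i-n-1)$--connected. For $i\ge1$ this number is at least $2q-n+2c-3$, and hence at least $2q-n+c-2$. Lifting successively through the tower, we see that $\F(B)\to\R(B)$ is $(2q-n+c-1)$--connected. So is $\R(B)\to\N(B)$, by Proposition \ref{prop:key}.

Finally, let $h$ be the image of $\tilde h$ under $G\to\Sigma D_2Q$. By Lemma \ref{lem:G} the map $\N(B)\to\Null(h)$ is $(3q-n)$--connected, and $3q-n>2q-n+c-1$. The composite of these three maps is the required one. The last assertion holds because $\Sigma\br{D_2Q}$ is $(2q-n+1)$--connective.
\end{proof}

\section{Proofs of the Stabilization Theorems}\label{sec:proofs}

In this section $Q=Q_f$ and $q=r+c$, so that $m=2q-n$.

\begin{proof}[Proof of Theorem B and of the estimate in Theorem A]
By Lemma \ref{lem:fiber} and Theorem \ref{thm:boundary}, the fibers of $\theta$ are $(m-1)$--connected. Together with Proposition \ref{prop:SW}, this proves Theorem B. Applied to $f'$, it shows that $\theta'$ is $(m+1)$--connected. Since $\theta'\sigma\simeq\theta$ is $m$--connected, so is $\sigma$.
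\end{proof}

\begin{proof}[Proof of Theorem C]
The spectra are
\begin{equation}\label{eq:spectra}
\Theta_f=\Sigma\br{D_2Q},\qquad\Theta'_f=\br{D_2(\Sigma j_!Q)},\qquad\Lambda_f=\fib(\Theta_f\to\Theta'_f).
\end{equation}
All brackets here are formed with $\xi$. The map is induced by the canonical map $\Sigma j_!D_2Q\to D_2(\Sigma j_!Q)$. Since $\Theta_f$ is $(m+1)$--connective and $\Theta'_f$ is $(m+2)$--connective, $\Lambda_f$ is $(m+1)$--connective.

By Lemma \ref{lem:fiber}, the defect of $(P,\alpha)$ is identified with $Q$ naturally in $(C,\alpha)$. So Theorem \ref{thm:boundary} gives a map $h\colon\SW_f\to\Omega^\infty\Theta_f$ and an $(m+c-1)$--connected map $\E_f\to\fib(h)$. This is the first square. Likewise, by Proposition \ref{prop:SW}, we obtain $h'\colon\SW_f\to\Omega^\infty\Theta'_f$ and an $(m+c)$--connected map $\E_{f'}\to\fib(h')$.

\begin{clm}
The map $\Theta_f\to\Theta'_f$ carries $h$ to $h'$, and the resulting map $\fib(h)\to\fib(h')$ is compatible with $\sigma$.
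\end{clm}

The constructions of $V$, $\kappa$ and $G$ use only the triple $(K,\ B,\ W\to T(K,B))$, and they are functorial in such triples, with varying base. When the third entry is an equivalence, $V$ is the base and $G=0$. The lift $\ell$, and the lift $(K,A)\to(V,B)$ associated with an exact object, are instances of this functoriality.

By Proposition \ref{prop:SW}, the triple of $(P',\alpha')$ is the pushout of
\[
(X,C,\mathrm{id}_{T_C})\longleftarrow(K,P,\alpha)\longrightarrow(X,C,\mathrm{id}_{T_C}).
\]
The triples of $(L',A_L')$ and of $(K',\US_CA)$ are pushouts in the same way, compatibly with this one. Functoriality therefore gives a morphism $\US T(V,P)\to T(V',P')$ under $U'$ and over $\US W\simeq W'$. For each thickening $(A,C)$, this morphism is also a morphism under $\US T(K,A)$. On the cofibers of the maps to $W'$ it induces the map $\Sigma j_!G\to G'$ obtained by applying $G$ to the square of triples. By the naturality in Lemma \ref{lem:G}, this map covers the suspension of $\Sigma j_!D_2Q\to D_2(\Sigma j_!Q)$.

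Now $\tilde h$ is the obstruction to lifting $\omega\in\Lift(W)$ to $\Lift(T(V,P))$. By the naturality in Lemma \ref{lem:susp}, its image is the obstruction $\tilde h'$ to lifting $\omega'$ to $\Lift'(T(V',P'))$. For the same reason, the lift supplied by $(A,C)$ goes to the lift supplied by $\sigma(A,C)$. This proves the claim.

A point of $\fib(h')$ gives a point of $\Omega^\infty\Theta_f$ with a nullhomotopy of its image in $\Omega^\infty\Theta_f'$. We thus have a fiber sequence $\fib(h)\to\fib(h')\to\Omega^\infty\Lambda_f$, and the second square. Its pullback is $\E_{f'}\times_{\fib(h')}\fib(h)$, which maps to $\fib(h)$ by an $(m+c)$--connected map. The composite from $\E_f$ is $(m+c-1)$--connected, so the square is $(m+c-1)$--cartesian.

It remains to compute $\pi_{m+1}\Lambda_f$ when $r\ge2$. Factor the map in \eqref{eq:spectra} as
\[
\Sigma\br{D_2Q}\to\Sigma\br{D_2j_!Q}\to\br{D_2(\Sigma j_!Q)}.
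\]
The standard cofiber sequence $\Sigma(E\otimes E)\to\Sigma D_2E\to D_2\Sigma E$ shows that the second map has fiber $\Sigma\br{j_!Q\otimes j_!Q}$. The map $j$ is $r$--connected, so $Q\to j^*j_!Q$ has $(q+r)$--connective cofiber, as in \eqref{eq:Q}. By the projection formula, $\br{Q\otimes Q}\to\br{j_!Q\otimes j_!Q}$ has $(m+r)$--connective cofiber. The same holds after taking $\Sigma_2$--homotopy orbits. Since $r\ge2$, we get
\[
\pi_{m+1}\Lambda_f\cong\pi_m\br{Q\otimes Q}=H_0(K;\pi_qQ\otimes\pi_qQ\otimes\LL).
\]
Finally, \eqref{eq:Q}, Lemma \ref{lem:W}(c) and the Hurewicz theorem give $\pi_qQ\cong\Pi\otimes\LL$, and $\pi_1K\cong\pi$.
\end{proof}

For Theorem D, let $X=S^n$ and $L=\emptyset$, and let $K$ be connected. Write $\tilde\Sigma^\infty Y=\fib(\Sigma^\infty_+Y\to\mathbb S)$. We take $\xi=\Sigma^{-n}\mathbb S$, and we let $[S^n]$ be the generator in $\Omega^{\infty+n}\tilde\Sigma^\infty S^n$. Following \cite[\S2]{K3}, let $\D_n(K)$ be the space of pairs $(C,\beta)$ in which $C$ is simply connected and $\beta\in\Omega^{\infty+n}\tilde\Sigma^\infty(K*C)$ induces $\tilde H^*(K)\cong\tilde H_{n-1-*}(C)$ by slant product.

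\begin{lem}\label{lem:sphere}
Pushing $\alpha$ forward along $J=K*_{S^n}C\to K*C$ defines a map $\SW_f\to\D_n(K)$ with nonempty connected fibers.
\end{lem}

\begin{proof}
Cap product with any lift $\alpha$ of $[S^n]$ maps the exact sequence $\Z\to H^*(K)\to\tilde H^*(K)$ to the sequence $\tilde H_{n-*}(S^n)\to H_{n-*}(S^n,C)\to\tilde H_{n-1-*}(C)$. It is an isomorphism on the first terms, and on the third it is slant product with the image of $\alpha$, up to sign. So the two duality conditions agree. The fiber over $(C,\beta)$ therefore consists of a map $C\to S^n$ and a lift of $(\beta,[S^n])$ along
\begin{equation}\label{eq:J}
\tilde\Sigma^\infty J\to\tilde\Sigma^\infty(K*C)\times\tilde\Sigma^\infty S^n .
\end{equation}
The space of maps $C\to S^n$ is connected, since $C$ is simply connected and $\tilde H^i(C)=0$ for $i\ge n-1$. It now suffices to show that the fiber of \eqref{eq:J} is $(n+1)$--connective.

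The fiber of $\tilde\Sigma^\infty J\to\tilde\Sigma^\infty(K*C)$ is $H(K\times C,P;\mathbb S)$. The fibration $P\to K\times C$ is pulled back from the diagonal of $S^n$. So this spectrum is $n$--connective, and $\pi_n\cong\Z$ is carried by a single fiber $\Sigma^\infty\Sigma\Omega S^n$. On that fiber the map to $\tilde\Sigma^\infty S^n$ is the counit. The map $H(K\times C,P;\mathbb S)\to\tilde\Sigma^\infty S^n$ is thus an isomorphism on $\pi_n$. By composition with $\eta$ it is also onto on $\pi_{n+1}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Theorem B and Lemma \ref{lem:sphere}, the map $\pi_0\E_f(K,S^n)\to\pi_0\D_n(K)$ is surjective for $m\ge0$ and bijective for $m\ge1$. It sends $(A,C)$ to $C$ equipped with the map $S^n\simeq K\cup_AC\to K*C$. The corresponding map for $\US f$ is bijective for $m\ge0$.

The suspension map of \cite{P1} sends $(A,C)$ to the thickening $(\US_CA,C)$ of $\US K$ in $\US(K\cup_AC)\simeq S^{n+1}$. It therefore covers the equivalence $\D_n(K)\simeq\D_{n+1}(\US K)$ given by $\US K*C\simeq\US(K*C)$. The theorem follows.
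\end{proof}

\section{Optimality of the Range}\label{sec:examples}

We complete the proof of Theorem A.

\subsection*{The case $m\ge0$}
Suppose that $\E_f$ is nonempty. Since $m+c-1\ge m+1$, Theorem C shows that the fiber of $\sigma$ through any point has $\pi_m\cong\pi_{m+1}\Lambda_f$. This group maps onto $\pi_{m+1}\Theta_f$, because $\Theta'_f$ is $(m+2)$--connective. So $\sigma$ is not $(m+1)$--connected if either group is nonzero.

Let $X=S^{r+1}\times D^{n-r-1}$, and let $(K,L)=(D^k,S^{k-1})$ be a small unknotted disk near a boundary point. Then $f$ is $r$--connected, and a tubular neighborhood gives a point of $\E_f$. Here $W\simeq\Sigma^{c+1}\mathbb S$, and \eqref{eq:Q} gives $Q_f\simeq\Sigma^c\Sigma^\infty\Omega S^{r+1}$. So $\pi_{r+c}Q_f=\tilde H_r(\Omega S^{r+1})$ is a nonzero free abelian group. The group $\pi_{m+1}\Theta_f$ is the group of $\Sigma_2$--coinvariants of its graded tensor square, which maps onto $\Z/2$. This proves (i) for $m\ge0$.

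Such examples are typical. If $X$ is simply connected, $r\ge2$, $m\ge0$ and $\E_f\ne\emptyset$, then Theorem C shows that the estimate is sharp whenever $\pi_{r+1}(X,K)\otimes H^k(K,L)\ne0$.

\subsection*{The case $m=-1$}
Let $r\ge1$. Now $n-1=2r+2c$ and $k=2r+c$. Put
\[
K=(S^r\times S^r)\vee S^k\vee S^k,\qquad C=(S^c\times S^c)\vee S^{n-r-1}\vee S^{n-r-1},
\]
and let $f\colon K\to S^n$ be constant. It is $r$--connected. Stably, $K$ and $C$ are wedges of spheres whose dimensions are complementary in $n-1$, so $C$ underlies a point of $\D_n(K)$. By Lemma \ref{lem:sphere} it underlies a point of $\SW_f$. Since $\theta'$ is $0$--connected, $f'$ has an embedded thickening with complement $C$.

Suppose that this thickening lies in the image of $\pi_0\sigma$. Then $S^n\simeq K\cup_AC$ for an oriented PD space $A$ of dimension $n-1$. With rational coefficients,
\[
H^i(A)=H^i(K)\oplus H^i(C)\qquad\text{for }0<i<n-1.
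\]
Let $x_1,x_2\in H^r(K)$ and $y_1,y_2\in H^c(C)$ be the generators. Products of classes of positive degree vanish above degree $2r$ in $K$, and above degree $2c$ in $C$. The nonzero class $x_1x_2$ therefore annihilates $H^{2c}(K)$. Since $H^{2c}(C)$ is spanned by $y_1y_2$, duality in $A$ forces $x_1x_2y_1y_2\ne0$.

On the other hand, $x_2y_2=u+w$ with $u\in H^{r+c}(K)$ and $w\in H^{r+c}(C)$. For degree reasons $x_1u=0$ and $y_1w=0$, so $x_1y_1x_2y_2=0$. This contradiction shows that $\sigma$ is not $0$--connected, and it completes the proof of (i). The same example shows that the surjectivity range in Theorem D is sharp.

\subsection*{Codimension two}
Let $n\ge3$, and let $f$ be the standard inclusion $(D^{n-2},S^{n-3})\subset(D^n,S^{n-1})$, with the standard boundary thickening. The stabilized data are equivalent to the same data one dimension higher. Choose a knotted disk $D^{n-1}\subset D^{n+1}$, standard on the boundary, whose complement has nonabelian fundamental group. For example, one can remove a small ball from an iterated spin of the trefoil. A tubular neighborhood gives a point of $\E_{f'}$ with gluing space $S^1$.

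In a stabilized thickening $(\US_CA,C)$, the complement is a retract of the gluing space. A space with nonabelian fundamental group is not a retract of $S^1$, so our point is not in the image of $\pi_0\sigma$. This proves (ii). \qed

\begin{thebibliography}{MS}

\bibitem[AK]{AK} S. T. Ahearn and N. J. Kuhn, \textit{Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. \textbf{2} (2002), 591--647.

\bibitem[CW]{CW} F. X. Connolly and B. Williams, \textit{Embeddings up to homotopy type and geometric suspensions of manifolds}, Quart. J. Math. Oxford (2) \textbf{29} (1978), 385--401.

\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, \textit{A classification theorem for diagrams of simplicial sets}, Topology \textbf{23} (1984), 139--155.

\bibitem[G]{G} T. G. Goodwillie, \textit{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[K1]{K1} J. R. Klein, \textit{Poincar\'e duality embeddings and fiberwise homotopy theory}, Topology \textbf{38} (1999), 597--620.

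\bibitem[K2]{K2} J. R. Klein, \textit{Poincar\'e duality embeddings and fibrewise homotopy theory, II}, Q. J. Math. \textbf{53} (2002), 319--335.

\bibitem[K3]{K3} J. R. Klein, \textit{On embeddings in the sphere}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2783--2793.

\bibitem[K4]{K4} J. R. Klein, \textit{Moduli of suspension spectra}, Trans. Amer. Math. Soc. \textbf{357} (2005), 489--507.

\bibitem[K5]{K5} J. R. Klein, \textit{The dualizing spectrum II}, Algebr. Geom. Topol. \textbf{7} (2007), 109--133.

\bibitem[K6]{K6} J. R. Klein, \textit{Embedding, compression, and the relative Hopf invariant}, arXiv:2602.19266.

\bibitem[KP]{KP} J. R. Klein and J. W. Peter, \textit{Charged spaces}, arXiv:1306.1753.

\bibitem[L]{L} J. Lurie, \textit{Higher Algebra}, 2017.

\bibitem[MS]{MS} J. P. May and J. Sigurdsson, \textit{Parametrized Homotopy Theory}, Math. Surveys Monogr. \textbf{132}, Amer. Math. Soc., 2006.

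\bibitem[P1]{P1} J. W. Peter, \textit{On the stabilization of embedded thickenings}, arXiv:1204.2781.

\bibitem[P2]{P2} J. W. Peter, Ph.D. thesis, Wayne State University.

\bibitem[S]{S} M. Spivak, \textit{Spaces satisfying Poincar\'e duality}, Topology \textbf{6} (1967), 77--101.

\bibitem[W]{W} C. T. C. Wall, \textit{Finiteness conditions for CW complexes II}, Proc. Roy. Soc. London Ser. A \textbf{295} (1966), 129--139.

\end{thebibliography}
\end{document}
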